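\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\diag}{diag}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{\FF}_q}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rgamma}{\mathsf{R}\Gamma}

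\begin{document}

\title[Cyclic covers over a finite field]{On the Noether--Lefschetz problem\\ for cyclic covers over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth projective surface over a finite field $\FF_q$ has infinitely many normal branched cyclic covers, defined over $\FF_q$ itself, which up to torsion acquire no new divisor classes over $\Fbar$. No hypothesis is needed if $q$ is not a square. If $q$ is a square, we assume that the Picard variety has no supersingular factor. The result follows from a non-vanishing theorem for an abelian variety over a global function field that has one reduction without supersingular factor. For a positive density of primes $\ell$, we construct infinitely many twists of order $\ell$ whose $L$-function has no Frobenius angle in $\pi\QQ$. The Mordell--Weil rank is then stable in the corresponding extensions, simultaneously over all extensions of the constant field. The proof rests on a computation of Bockstein pairings along infinitesimal lines of tame characters.
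\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The theorem of Noether and Lefschetz says that every divisor class on a very general complex surface of degree at least four in $\PP^3$ comes from $\PP^3$. Branched covers behave similarly. For example, Buium \cite{buium} showed that a very general double cover of a complex surface, with sufficiently ample branch curve, has the same Picard number as its base.

Noether--Lefschetz theorems for generic surfaces are known in every characteristic (see \cite[Exp.~XIX]{sga7} and Ji \cite{ji}). To obtain examples over a given countable field one specializes. This is possible in characteristic zero by work of Terasoma \cite{terasoma}, Andr\'e \cite{andre} and Maulik and Poonen \cite{MP}, and over fields that are transcendental over $\FF_p$ by work of Ambrosi \cite{ambrosi} and Christensen \cite{christensen}.

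Over a finite field these specialization theorems are false. One can instead use large monodromy together with Deligne's equidistribution theorem, as in Katz \cite{katz}, but this requires the field to be large in terms of the degree of the branch curve.

We study the problem with the field fixed. Given a surface over $\FF_q$, does it have cyclic covers over $\FF_q$, with arbitrarily large branch curve, on which there are no new divisor classes over $\Fbar$?

\subsection{Results for surfaces}

We say that an abelian variety over a finite field \emph{has a supersingular factor} if, over the algebraic closure, a supersingular elliptic curve is one of its isogeny factors. A bar denotes base change to $\Fbar$, and $\Cl$ denotes the group of Weil divisor classes.

\begin{theorem}\label{thm surface}
Let $X$ be a smooth, projective, geometrically connected surface over $\FF_q$. If $q$ is a square, assume that the Picard variety of $X$ has no supersingular factor.

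Then, for every $\ell$ in a set of primes of positive density, there are infinitely many Galois covers $Y\to X$ over $\FF_q$ with group $\ZZ/\ell\ZZ$, with $Y$ normal and geometrically integral and with branch curves of unbounded degree, that have the following properties.
\begin{itemize}
\item[(i)] The pull-back map $\Pic(\overline X)\otimes\QQ\to \Cl(\overline Y)\otimes\QQ$ is bijective.
\item[(ii)] There is a blow-up $X'$ of $X$ at finitely many closed points, independent of $\ell$ and $Y$, whose normalization $Y'$ in $\FF_q(Y)$ is smooth. The surfaces $Y'$ and $X'$ have the same geometric Picard number.
\item[(iii)] Over any finite extension of $\FF_q$, the Tate Conjecture holds for $Y'$ if and only if it holds for $X$.
\end{itemize}
\end{theorem}

In particular, the question has a positive answer for every surface over a prime field, and for every surface with $b_1=0$ over any finite field.

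\begin{remark}
The surfaces $Y$ are singular above the centre of the blow-up, and we do not know how to obtain smooth covers of $X$ itself. Our method does not treat a prescribed prime $\ell$. It also leaves open the case in which $q$ is a square and the Picard variety has a supersingular factor.
\end{remark}

\subsection{Results for abelian varieties}

\subsubsection{}
Let $C$ be a smooth, projective, geometrically connected curve over $\FF_q$, of characteristic $p$. Let $A$ be a non-zero abelian variety over $K:=\FF_q(C)$.

\begin{hypothesis}\label{hyp}
There is a place $v_0$ of $K$ at which $A$ has good reduction and the reduction has no supersingular factor.
\end{hypothesis}

This holds, for example, whenever $A$ is ordinary. We make no assumption on the simple factors of $A$, on its endomorphisms or on its bad reduction.

\begin{theorem}\label{thm main}
Assume Hypothesis \ref{hyp}. Then there is a set of primes $\ell$ of positive density with the following property. For every finite set $\Sigma$ of places of $K$, there are infinitely many ramified cyclic extensions $L/K$ of degree $\ell$, split at $\Sigma$, for which all of the following hold.
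\begin{itemize}
\item[(i)] For every non-trivial character $\chi$ of $\Gal(L/K)$ one has
\begin{equation}\label{nonvanishing}
L(A,\chi,s)\neq 0\quad\text{for all } s\in 1+\frac{2\pi i}{\log q}\,\QQ .
\end{equation}
\item[(ii)] $A(L\Fbar)\otimes\QQ=A(K\Fbar)\otimes\QQ$.
\item[(iii)] If the $K\Fbar/\Fbar$-trace of $A$ is zero, then $A(L\Fbar)=A(K\Fbar)$.
\item[(iv)] If $\deg v_0$ is prime to $2p$, then so is the degree of every place that ramifies in $L$.
\end{itemize}
\end{theorem}

Claim (iv) is needed only for the application to surfaces. For elliptic curves the proof gives a larger set of primes.

\begin{corollary}\label{cor elliptic}
Let $E/K$ be a non-isotrivial elliptic curve. For every sufficiently large prime $\ell$, there are infinitely many ramified cyclic extensions $L/K$ of degree $\ell$ for which \eqref{nonvanishing} holds and $E(L\Fbar)=E(K\Fbar)$.
\end{corollary}

\subsubsection{}
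Statement \eqref{nonvanishing} says that no Frobenius angle of the twist is a rational multiple of $\pi$. It is the first case of the Linear Independence Hypothesis. That hypothesis was proved for most members of suitable families, as $q\to\infty$, by Kowalski \cite{kowalski} and by Cha, Fiorilli and Jouve \cite{CFJ}. Ulmer's non-vanishing theorem \cite{ulmer} applies to very general Galois representations, but it also enlarges the constant field.

For fixed $q$ and growing conductor, non-vanishing at one given point is studied by Ellenberg, Li and Shusterman \cite{ELS} and by David, Florea and Lal\'in \cite{DFL}, among others. Results of that kind do not give \eqref{nonvanishing}, because the number of angles to be excluded grows with the conductor. We know of no earlier theorem that gives \eqref{nonvanishing} over a fixed $\FF_q$, even for a general elliptic curve.

Over number fields, Mazur and Rubin \cite[Th.~1.2]{MR} proved that a simple abelian variety, with all endomorphisms defined over the base, gains no points in infinitely many cyclic extensions of degree $\ell$, for a positive density of primes $\ell$. Analytic results in this direction are due to Fearnley, Kisilevsky and Kuwata \cite{FKK}, Kriz and Nordentoft \cite{KN} and Fischer and Nordentoft \cite{FN}. Theorem \ref{thm main}(ii) is a function field counterpart in which the stability persists after all roots of unity are adjoined.

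\subsubsection{}
The proof has two parts. The first uses the congruence between the $L$-function of a twist of order $\ell$ and the untwisted imprimitive $L$-function, which also underlies \cite{FKK} and \cite{KN}. Applied to all Galois conjugates of a zero, it reduces \eqref{nonvanishing} to a bounded number of angles and their translates by multiples of $2\pi/\ell$. This reduction requires a bound, independent of $\ell$, on the number of ramified places.

The second part treats the remaining angles by means of the determinant of a cohomology complex, regarded as a truncated power series on a space of characters of order $\ell$. The leading term of such a determinant is the determinant of a Bockstein map. This mechanism is familiar from Nekov\'a\v r \cite[\S 11]{nekovar} and from Burns, Kurihara and Sano \cite[\S 7]{BKS}, and the Bockstein pairings of tame characters are versions of the heights of Mazur and Tate \cite{MT}.

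The leading term at the origin is not enough for us. If the central zero is simple, then to first order a twist moves it onto one of the translates that we have to avoid. We therefore compute Bockstein pairings over $\overline\FF_\ell[\varepsilon]/(\varepsilon^n)$, along a line of characters. We deduce that the homogeneous parts of the determinant have no common factor once boundedly many places are added (Theorem \ref{thm coprime}). Their common zero set is a truncated form of the exponential tangent cone of Dimca, Papadima and Suciu \cite{DPS}. Since it has codimension at least two, some character avoids it together with all its twists by the constant field.

\subsection{General notation}

We write $G_K$ for the absolute Galois group of $K$. For a place $v$ we write $F_v\in G_K$ for a geometric Frobenius element, and we normalize $\deg:G_K\to\widehat\ZZ$ by $\deg F_v=\deg v$. A root of unity $\xi$ defines a character $\xi^{\deg}$. The geometric Frobenius acting on cohomology over $\Fbar$ is denoted by $F$, and $\varphi$ is Euler's function.

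For a prime $\ell\ne p$ we set $k:=\overline\FF_\ell$, and $H_k:=H\otimes k$ for an $\FF_\ell$-space $H$. If $x$ lies in an ideal of a $k$-algebra whose $\ell$-th power is zero, then $\exp(x):=\sum_{i<\ell}x^i/i!$. On such an ideal $\exp$ takes sums to products. The order $\ord(x)$ of $x\in k[\varepsilon]/(\varepsilon^n)$ is the largest $i\le n$ with $x\in(\varepsilon^i)$.

By Tate's isogeny theorem \cite{tate}, an abelian variety over $\FF_{q^d}$ has a supersingular factor if and only if $\alpha^2/q^d$ is a root of unity for some Frobenius eigenvalue $\alpha$.

\section{Admissible primes and auxiliary places}\label{sec aux}

Until the end of \S\ref{sec proof} we fix $A$, of dimension $g$, and a non-empty affine open subset $U$ of $C$ over which $A$ has good reduction. The group $\Pic(U)$ is finite.

\subsection{Review of $L$-functions}

For $v\in U$ set $P_v(u):=\det(1-uF_v\mid V_\ell A)$. This polynomial lies in $\ZZ[1/p][u]$ and is independent of $\ell$. For a character $\chi$ of finite order that is unramified on a non-empty open set $V\subset U$, we put
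\[
\cL_V(\chi,u):=\prod_{v\in V}P_v\bigl(\chi(F_v)u^{\deg v}\bigr)^{-1}.
\]
With $u=q^{1-s}$, this is $L(A,\chi,s)$ without its Euler factors outside $V$. Those factors have weights at most $-1$ by \cite[1.8.1]{weil2}, so they have no zero or pole on $|u|=1$. Hence \eqref{nonvanishing} says exactly that $\cL_V(\chi,u)$ does not vanish at any root of unity.

The trace formula gives $\cL_U(1,u)=Q_1(u)/Q_2(u)$, where
\[
Q_i(u):=\det\bigl(1-uF\mid H^i_c(\overline U,V_\ell A)\bigr).
\]
These two polynomials are coprime by weights. They are therefore independent of $\ell$ and lie in $\ZZ[1/p][u]$. If $\chi$ is ramified at a place of $U$, then $H^2_c(\overline V,V_\ell A\otimes\chi)=0$, and
\begin{equation}\label{trace}
\cL_V(\chi,u)=\det\bigl(1-uF\mid H^1_c(\overline V,V_\ell A\otimes\chi)\bigr)
\end{equation}
is a polynomial with coefficients in $\ZZ[1/p][\chi]$.

\subsection{Admissible primes}

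Set $b:=\deg Q_1$ and $m_0:=b+2g$. Let $e_0\geq1$ be the least common multiple of the positive integers $e$ with $\varphi(e)\le 2b$. Define
\begin{gather*}
n_0:=0,\qquad n_{i+1}:=m_0(n_i+3)+3\cdot2^{m_0},\qquad n_*:=n_{m_0+1},\\
s_0:=2+2ge_0(1+n_*)m_0^2n_*,\qquad c_0:=4gs_0 .
\end{gather*}
These constants depend only on $A$ and $U$, and in particular not on $\ell$.

\begin{definition}\label{def adm}
A prime $\ell\neq p$ is \emph{admissible} if it satisfies the following conditions.
\begin{itemize}
\item[(a)] $\ell>4ge_0n_*^2+1$ and $\ell\nmid\#\Pic(U)$.
\item[(b)] The $G_K$-module $A[\ell]$ is semisimple.
\item[(c)] For $w\notin U$, neither $A$ nor its dual has a point of order $\ell$ over the unramified extension of $K_w$ of degree $e_0$.
\item[(d)] There is an element $\sigma\in G_K$ that fixes all $\ell$-th roots of all elements of $K^\times$, and such that the multiplicative order $e$ of each eigenvalue of $\sigma$ on $A[\ell]$ satisfies $\varphi(e)>c_0$.
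\end{itemize}
\end{definition}

Conditions (a), (b) and (c) exclude only finitely many primes. For (b) this is a theorem of Zarhin (\cite{zarhin1}, and \cite{zarhin2} if $p=2$). For (c) it holds because the points of an abelian variety over a local field of characteristic $p$ have a pro-$p$ subgroup of finite index.

\begin{proposition}\label{prop adm}
Assume Hypothesis \ref{hyp}. Then there is a set of admissible primes of positive density. For these primes one can take $\sigma=F_{v_0}^{-o}$, with $o$ an integer prime to $2p$.
\end{proposition}

\begin{proof}
Put $d:=\deg v_0$ and $\tau:=F_{v_0}^{-1}$. Let $\alpha_1,\dots,\alpha_{2g}$ be the eigenvalues of $\tau$ on $V_\ell A$, and let $E$ be the Galois number field that they generate. Since $|\alpha_i|^2=q^d$, Hypothesis \ref{hyp} implies that $\alpha_i$ and $q$ are multiplicatively independent for each $i$. As $E^\times$ is free modulo torsion, we can choose a prime $r>\max\{c_0+1,2g,p\}$ such that no $\alpha_i$ lies in $q^\ZZ E^{\times r}$.

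The same is then true in $E_1:=E(\mu_r)$, whose degree over $E$ is prime to $r$. Set $E_2:=E_1(q^{1/r},\alpha_1^{1/r},\dots,\alpha_{2g}^{1/r})$. An $\FF_r$-space is not a union of $2g$ proper subspaces. By Kummer theory, some element of $\Gal(E_2/E_1)$ therefore fixes $q^{1/r}$ and moves every $\alpha_i^{1/r}$.

Let $E_0$ be the field generated by the positive real $(2p)^a$-th roots of $q$, for all $a$. The extension $E_1E_0/E_1$ is a tower of extensions of degree at most $p<r$. So the element just found extends to an automorphism $\gamma$ of $\overline\QQ$ that fixes $E_0$. The subfields of $\QQ(p^{1/n})$ are the fields $\QQ(p^{1/n'})$ with $n'\mid n$, so $E_0\cap\QQ^{\rm ab}\subset\QQ(\sqrt p)$. The cyclotomic character thus has open image on $\Gal(\overline\QQ/E_2E_0)$. After modifying $\gamma$ by an element of this group, we may assume that $\gamma$ acts non-trivially on both $\mu_{2^a}$ and $\mu_{p^a}$ for some $a$.

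Consider the primes $\ell$ for which the arithmetic Frobenius at some place $\lambda\mid\ell$ agrees with $\gamma$ on $E_2(\mu_{(2p)^a},q^{1/(2p)^a})$. They have positive density. Let $o$ be the order of $q$ modulo such a prime. Then $q$ is a $(2p)^a$-th power in $\FF_\ell$, while neither $2^a$ nor $p^a$ divides $\ell-1$. Hence $o$ is prime to $2p$.

Moreover $o$ divides $(\ell-1)/r$, and $\alpha_i^{(\ell-1)/r}$ has order $r$ modulo $\lambda$. So $r$ divides the order of each eigenvalue of $\sigma:=\tau^o$ on $A[\ell]$, and $\varphi(r)>c_0$. Finally, suppose that $\ell\nmid q^d-1$. Every cocycle $c:G_K\to\mu_\ell$ then satisfies
\[
c(\sigma)=(1+q^d+\dots+q^{d(o-1)})\,c(\tau)=0 .
\]
Applied to Kummer cocycles, this completes the proof of (d).
\end{proof}

\subsection{Auxiliary places}

We now fix an admissible prime $\ell$, an element $\sigma$ as in (d), and a finite set of places $\Sigma$ that contains $C\setminus U$.

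We call $v\notin\Sigma$ \emph{auxiliary} if $F_v$ and $\sigma$ are conjugate in $\Gal(K(A[\ell],\mu_\ell)\FF_{q^{2p}}/K)$. The letter $S$ will always denote a finite set of auxiliary places.

We write $H(S)$ for the space of continuous homomorphisms $G_K\to\FF_\ell$ that are unramified outside $S$ and trivial on the decomposition groups at $\Sigma$. Since $\ell\nmid\#\Pic(U)$, every non-zero element of $H(S)_k$ is ramified at some place of $S$. We set
\[
H^+(S):=H(S)\oplus\FF_\ell\,\kappa,\qquad \kappa:=\deg \bmod \ell .
\]

The next lemma is a form of the Gras--Munnier criterion \cite{GM}.

\begin{lemma}\label{lem GM}
Let $\gamma$ be the commutator of two elements of $G_K$ that fix $A[\ell]$ and $\mu_\ell$, and let $W$ be a neighbourhood of $\gamma\sigma$. For every $S$ there is an auxiliary place $v\notin S$, with a Frobenius element $F_v\in W$, and a non-zero $\eta_v\in H(\{v\})$ that is trivial on the decomposition groups at $S$.
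\end{lemma}

\begin{proof}
Let $\Delta\subset K^\times/K^{\times\ell}$ be the finite group of classes whose valuations outside $\Sigma\cup S$ are divisible by $\ell$. Both $\gamma$ and $\sigma$ fix $K(\mu_\ell,\Delta^{1/\ell})$. By the Chebotarev density theorem, there is an auxiliary place $v\notin S$ with $F_v\in W$ that splits completely in this field. The kernel of the natural map
\[
\mathcal O_v^\times/\mathcal O_v^{\times\ell}\longrightarrow
\mathbb A_K^\times\Big/\Bigl(K^\times\,\mathbb A_K^{\times\ell}\prod_{w\in\Sigma\cup S}K_w^\times\prod_{w\notin\Sigma\cup S\cup\{v\}}\mathcal O_w^\times\Bigr)
\]
is the image of $\Delta$, which is trivial. The source has order $\ell$, so class field theory gives $\eta_v$.
\end{proof}

\section{Determinants and Bockstein pairings}

Let $\cM$ be the set of isomorphism classes of irreducible constituents of the semisimple $k[G_K]$-modules $A[\ell]\otimes\xi^{\deg}$, for $\xi\in\mu_{e_0}(k)$. It has at most $2ge_0$ elements. In this section we fix $M\in\cM$ and a set $S$, and we put $V:=U\setminus S$.

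\subsection{The determinant}

Let $R$ be a finite local $k$-algebra. A \emph{deformation} of $M$ is a free $R$-module $N$ on which $\pi_1(V)$ acts through a finite quotient, with $N\otimes_Rk=M$. We set $R(1):=R\otimes\mu_\ell$ and $N^*:=\Hom_R(N,R(1))$.

We recall that $\rgamma_c(V,N)$ is a perfect complex whose formation commutes with change of coefficients \cite[Rapport, \S 4]{sga45}. Artin--Verdier duality \cite[Ch.~II, \S 3]{milne} gives perfect pairings
\begin{equation}\label{duality}
H^i_c(V,N)\times H^{3-i}(V,N^*)\to H^3_c(V,R(1))\simeq R
\end{equation}
when $R$ is self-injective, for example when $R=k[\varepsilon]/(\varepsilon^n)$.

\begin{lemma}\label{lem complex}
Let $N$ be a deformation of $M$.
\begin{itemize}
\item[(i)] $H^0(K_w,N)=0$ if $w\notin U$ or if $w$ is auxiliary.
\item[(ii)] If $V'$ is obtained from $V$ by removing finitely many auxiliary places, then $\rgamma_c(V',N)\to\rgamma_c(V,N)$ is an isomorphism.
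\item[(iii)] $\rgamma_c(V,N)$ is represented by a complex $R^m\to R^m$ in degrees one and two whose differential vanishes modulo the maximal ideal. This complex is unique up to isomorphism, and $m\le m_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $c_0\ge e_0$, the operator $F_w-1$ is invertible on $M$ for every auxiliary $w$. Together with Definition \ref{def adm}(c), this proves (i) for $M$, and hence for $N$. It also shows that the cohomology of $N$ at an auxiliary point of $V$ vanishes, which is (ii).

For (iii) we take the minimal free complex representing $\rgamma_c(V,N)$. Its rank in degree $i$ is the dimension of $H^i_c(V,M)=H^i_c(U,M)$. This group is zero for $i=0$, since $U$ is affine. It is zero for $i=3$ by \eqref{duality} and Definition \ref{def adm}(c). The Euler characteristic is zero because $\rgamma_c(U,M)$ is the fibre of $1-F$ on $\rgamma_c(\overline U,M)$. Finally,
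\[
m\le\dim H^1_c(\overline U,A[\ell])=b-\deg Q_2+\dim H^2_c(\overline U,A[\ell])\le m_0 .\qedhere
\]
\end{proof}

Let $\Lambda_S$ be the ring of polynomial functions on $H^+(S)_k$, modulo the terms of degree at least $\ell$. Each $\gamma\in G_K$ defines a linear function $\psi\mapsto\psi(\gamma)$. The exponentials of these functions form a character $\pi_1(V)\to\Lambda_S^\times$. We apply Lemma \ref{lem complex}(iii) to the twist of $M$ by this character, and obtain a square matrix $\Phi_M$ over $\Lambda_S$.

\begin{definition}
We set $D_M:=\det\Phi_M$, and we write $D_{M,i}$ for its homogeneous part of degree $i$. A \emph{common factor} for $(M,S)$ is an irreducible polynomial on $H^+(S)_k$ that divides $D_{M,i}$ for all $i<n_*$. We write $Z_M$ for the set of common zeros of the $D_{M,i}$ with $i<n_*$.
\end{definition}

For $\psi\in H^+(S)_k$ and $n\le\ell$, the matrix $\Phi_M(\varepsilon\psi)$ represents $\rgamma_c(V,M\otimes\exp(\varepsilon\psi))$ over $k[\varepsilon]/(\varepsilon^n)$. Its determinant is
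\[
D_M(\varepsilon\psi)=\sum_{i<n} D_{M,i}(\psi)\,\varepsilon^i .
\]
By Lemma \ref{lem complex}(ii), the condition $\psi\in Z_M$ is unchanged when $S$ is enlarged.

\subsection{Bockstein pairings}

Let $R=k[\varepsilon]/(\varepsilon^n)$ with $n<\ell$, and let $N$ be a deformation of $M$ over $R$. Take $\eta\in H(S')_k$ for some $S'\supset S$. Over $R[\delta]/(\delta^2)$, the twist of $N$ by $1+\delta\eta$ is an extension of $N$ by $N$ on $U\setminus S'$. By Lemma \ref{lem complex}(ii), its connecting homomorphism can be regarded as a map $H^1_c(V,N)\to H^2_c(V,N)$, and this map does not depend on $S'$. Using \eqref{duality}, we obtain the \emph{Bockstein pairing}
\[
\beta_\eta:H^1_c(V,N)\times H^1(V,N^*)\to R .
\]
Up to a fixed sign it is the triple cup product $(x,y)\mapsto x\cup y\cup\eta$. In particular, it is $k$-linear in $\eta$.

Let $G'$ be the kernel of the action of $G_K$ on $A[\ell]\oplus\mu_\ell\oplus N$. Classes $x$ and $y$ as above restrict to homomorphisms on $G'$. For $\gamma_1,\gamma_2\in G'$ we can therefore define
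\[
\omega_{\gamma_1,\gamma_2}(x,y):=\langle x(\gamma_1),y(\gamma_2)\rangle-\langle x(\gamma_2),y(\gamma_1)\rangle .
\]
Here $\langle-,-\rangle$ is the pairing $N\times N^*\to R(1)$, and we identify the $R$-modules $R(1)$ and $R$ by fixing a generator of $\mu_\ell$.

\begin{proposition}\label{prop commutator}
Each pairing $\omega_{\gamma_1,\gamma_2}$ is a $k$-linear combination of pairings $\beta_{\eta_v}$, where $v\notin S$ is auxiliary and $\eta_v\in H(\{v\})$.
\end{proposition}

\begin{proof}
We compute compactly supported cohomology by the cone of the map from cochains of $\pi_1(V)$ to local cochains at the places outside $V$ (see \cite[Ch.~II, \S 2]{milne} and \cite[Ch.~5]{nekovar}). A class in $H^1_c(V,N)$ is then given by a cocycle $x$, together with elements $m_w\in N$ such that $x=dm_w$ on the decomposition group at $w$, for each $w\notin V$.

Fix cocycles that represent $k$-bases of $H^1_c(V,N)$ and $H^1(V,N^*)$, and let $x$ and $y$ run over these finite sets. The class of $x\cup y$ in $H^2(\pi_1(V),R(1))$ is locally trivial at every $w\notin V$. The group of all such classes is $\Pic(V)\otimes R$, which is zero. We can therefore fix cochains $z=z_{x,y}$ on $\pi_1(V)$ with $dz=x\cup y$.

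For $\rho\in G_K$ such that $\rho-1$ is invertible on $N$, put
\[
f_{x,y}(\rho):=\bigl\langle(\rho-1)^{-1}x(\rho),\,y(\rho)\bigr\rangle-z(\rho).
\]
These functions are locally constant.

Let $v$ and $\eta_v$ be as in Lemma \ref{lem GM}. On $V\setminus\{v\}$ the class of $x$ has the additional local datum $m_v=(F_v-1)^{-1}x(F_v)$. Since $x\cup y\cup\eta_v=d(z\cup\eta_v)$, the definition of the trace map in \eqref{duality} gives
\[
\beta_{\eta_v}(x,y)=\pm\sum_{w\notin V\setminus\{v\}}\inv_w\bigl((m_w\cup y-z)\cup\eta_v\bigr).
\]
The terms with $w\ne v$ vanish, because $\eta_v$ is locally trivial there. At $v$, the cocycle $m_v\cup y-z$ is an unramified homomorphism, and $\eta_v$ is ramified. Local class field theory therefore gives a constant $a_v\in\FF_\ell^\times$, independent of $x$ and $y$, with
\[
\beta_{\eta_v}(x,y)=a_v\, f_{x,y}(F_v).
\]

Now set $\gamma:=\gamma_1\gamma_2\gamma_1^{-1}\gamma_2^{-1}$. By Lemma \ref{lem GM}, each of the matrices $(f_{x,y}(\sigma))$ and $(f_{x,y}(\gamma\sigma))$ is a scalar multiple of the matrix of some $\beta_{\eta_v}$.

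For $\gamma'\in G'$ and $\rho\in G_K$, the equation $dz=x\cup y$ reads
\[
z(\gamma'\rho)=z(\gamma')+z(\rho)-\langle x(\gamma'),y(\rho)\rangle .
\]
We have $x(\gamma)=0$ and $y(\gamma)=0$. Evaluating $z$ on $\gamma_1\gamma_2=\gamma\gamma_2\gamma_1$ thus gives $z(\gamma)=-\omega_{\gamma_1,\gamma_2}(x,y)$. We also have $x(\gamma\sigma)=x(\sigma)$, $y(\gamma\sigma)=y(\sigma)$ and $z(\gamma\sigma)=z(\gamma)+z(\sigma)$. Hence
\[
f_{x,y}(\gamma\sigma)-f_{x,y}(\sigma)=\omega_{\gamma_1,\gamma_2}(x,y).\qedhere
\]
\end{proof}

\subsection{Non-degeneracy along a line}

We now take $N=M\otimes\exp(\varepsilon\psi)$, where $\psi$ is a non-zero element of $H(S)_k$.

\begin{proposition}\label{prop nondeg}
Let $\mathcal X\subset H^1_c(V,N)$ and $\mathcal Y\subset H^1(V,N^*)$ be free $R$-submodules of the same rank $r\ge1$, and suppose that $n>3\cdot2^r$. Let $\Omega$ be the $k$-span of the restrictions to $\mathcal X\times\mathcal Y$ of the pairings $\omega_{\gamma_1,\gamma_2}$.
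\begin{itemize}
\item[(i)] $\Omega$ is stable under multiplication by an element $\vartheta\in R$ of order two.
\item[(ii)] If $x\in\mathcal X\setminus\varepsilon\mathcal X$ and $y\in\mathcal Y\setminus\varepsilon\mathcal Y$, then $\ord\omega(x,y)\le3$ for some $\omega\in\Omega$.
\item[(iii)] Some $\omega\in\Omega$ satisfies $\ord\det\omega\le3(2^r-1)$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $h$ in an inertia group at a place of $S$ with $\psi(h)\ne0$. This element acts trivially on $A[\ell]$, $\mu_\ell$ and $M$. It therefore acts on $N$ by the scalar $\theta:=\exp(\varepsilon\psi(h))$, and on $N^*$ by $\theta^{-1}$. It follows that
\begin{equation}\label{conjugate}
\omega_{h^i\gamma_1h^{-i},\gamma_2}(x,y)=\theta^i\langle x(\gamma_1),y(\gamma_2)\rangle-\theta^{-i}\langle x(\gamma_2),y(\gamma_1)\rangle .
\end{equation}
Adding the cases $i=1$ and $i=-1$ proves (i), with $\vartheta:=\theta+\theta^{-1}-2$.

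For (ii), note that $H^1_c(V,N)$ embeds in $H^1(G_K,N)$ by Lemma \ref{lem complex}(i). The image of $h$ in $G_K/G'$ is central. By Sah's lemma, $H^1(G_K/G',N)$ is therefore killed by $\theta-1$, and so by $\varepsilon$. As $\varepsilon^{n-1}x\ne0$, the class $\varepsilon^{n-2}x$ has non-zero restriction to $G'$. The $R$-span of $x(G')$ is thus a $G_K$-stable submodule of $N$ that is not contained in $\varepsilon^2N$.

Since $M$ is irreducible, Nakayama's lemma shows that every stable submodule has the form $\varepsilon^iN$. So the span of $x(G')$ contains $\varepsilon N$. In the same way, the span of $y(G')$ contains $\varepsilon N^*$. We can therefore choose $\gamma_1$ and $\gamma_2$ with $\ord\langle x(\gamma_1),y(\gamma_2)\rangle\le2$. By \eqref{conjugate},
\[
\theta\,\omega_{h\gamma_1h^{-1},\gamma_2}(x,y)-\omega_{\gamma_1,\gamma_2}(x,y)=(\theta^2-1)\langle x(\gamma_1),y(\gamma_2)\rangle .
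\]
The right hand side has order at most three, which proves (ii).

For (iii), set $b_i:=3(2^i-1)$. We show by induction on $i\le r$ that some $\omega\in\Omega$ has an $i\times i$ minor of order at most $b_i$. The case $i=0$ is trivial. Given such an $\omega$ with $i<r$, choose bases $(x_j)$ and $(y_j)$ in which it is $\diag(\varepsilon^{d_1},\dots,\varepsilon^{d_r})$, with $d_1\le\dots\le d_r\le n$. Then $d:=d_1+\dots+d_i\le b_i$. If $d_{i+1}\le b_i+3$, the same $\omega$ works for $i+1$.

Otherwise, use (ii) to choose $\omega'\in\Omega$ with $\ord\omega'(x_{i+1},y_{i+1})\le3$. The leading minor of size $i+1$ of $\omega+t\omega'$ is a polynomial in $t$. Its linear coefficient is congruent to $\varepsilon^d\omega'(x_{i+1},y_{i+1})$ modulo $\varepsilon^{d_{i+1}}$, and so has order at most $b_i+3$. Since $k$ is infinite, the minor itself has order at most $b_i+3\le b_{i+1}$ for some $t\in k$.
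\end{proof}

\section{Common factors of the determinant}

The aim of this section is the following result.

\begin{theorem}\label{thm coprime}
There is a set $S$ of at most $s_0$ auxiliary places, with $H(S)\neq0$, such that there is no common factor for $(M,S)$ for any $M\in\cM$.
\end{theorem}

\subsection{Factors through a given point}

\begin{proposition}\label{prop key}
Let $M\in\cM$ and $0\ne\psi\in H(S)_k$. There is a set $S'$ of at most $m_0^2n_*$ auxiliary places such that, for every $S''\supset S\cup S'$, no common factor for $(M,S'')$ vanishes at $\psi$.
\end{proposition}

\begin{proof}
Put $\Phi_M(\varepsilon\psi)$ in Smith normal form over $k[\varepsilon]/(\varepsilon^{n_*})$. It has at most $m_0$ diagonal entries. So one of the $m_0+1$ open intervals $(n_i,n_{i+1})$ contains the order of none of them. For this $i$, set $a:=n_i$, $n:=n_{i+1}$ and $R:=k[\varepsilon]/(\varepsilon^n)$, and let $N:=M\otimes\exp(\varepsilon\psi)$ over $R$. Then $\rgamma_c(U\setminus S,N)$ is represented by a matrix
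\begin{equation}\label{smith}
\begin{pmatrix}P&0\\0&0_r\end{pmatrix},\qquad \ord\det P\le m_0a ,
\end{equation}
where $0_r$ is the zero matrix of some size $r\le m_0$. If $r=0$, then $\psi\notin Z_M$, and we take $S'$ to be empty. So we assume that $r\geq 1$.

Let $\mathcal X\subset H^1_c(U\setminus S,N)$ be spanned by the last $r$ basis vectors. Let $\mathcal Y\subset H^1(U\setminus S,N^*)$ correspond, under \eqref{duality}, to the span of the last $r$ coordinate functions on $H^2_c(U\setminus S,N)$. Take $\vartheta$ and $\omega$ as in Proposition \ref{prop nondeg}(i) and (iii).

The $R$-bilinear forms on $\mathcal X\times\mathcal Y$ have $k$-dimension $r^2n\le m_0^2n_*$. By Proposition \ref{prop commutator}, the space $\Omega$ is therefore contained in the span of the restrictions of at most $m_0^2n_*$ pairings $\beta_{\eta_v}$. Let $S'$ be the set of places that occur. There are then $\eta,\eta'\in H(S')_k$ with
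\[
\beta_\eta=\omega\quad\text{and}\quad\beta_{\eta'}=\vartheta\omega\quad\text{on }\mathcal X\times\mathcal Y .
\]

Now form $\Phi_M$ with respect to $S''\supset S\cup S'$, and suppose that a common factor $f$ vanishes at $\psi$. The polynomial $f(\psi+x\eta+y\eta')$ in $x$ and $y$ vanishes at the origin. It therefore vanishes along a non-constant formal arc
\[
(x(t),y(t))\equiv t^c(x_0,y_0)\pmod{t^{c+1}},\qquad c\ge1,\quad (x_0,y_0)\in k^2\setminus\{0\}.
\]
Set $\psi(t):=\psi+x(t)\eta+y(t)\eta'$. As $f$ divides $D_{M,j}$ for all $j<n$, we have
\begin{equation}\label{arc}
\det\Phi_M(\varepsilon\psi(t))=0\quad\text{in }R[[t]].
\end{equation}

By Lemma \ref{lem complex}, we may change bases over $R$ so that $\Phi_M(\varepsilon\psi)$ is the representative \eqref{smith}. With $\eta_0:=x_0\eta+y_0\eta'$, write
\[
\Phi_M(\varepsilon\psi+\delta\eta_0)=\Phi_M(\varepsilon\psi)+\delta\Psi\quad\text{over }R[\delta]/(\delta^2).
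\]
The matrix $\Psi$ induces the connecting homomorphism attached to $\eta_0$. Its lower right block $\Psi_{22}$ is thus the matrix of $\beta_{\eta_0}=(x_0+y_0\vartheta)\omega$ on $\mathcal X\times\mathcal Y$. Substituting $\delta=\varepsilon t^c$ gives
\[
\Phi_M(\varepsilon\psi(t))\equiv\begin{pmatrix}P&0\\0&0_r\end{pmatrix}+\varepsilon t^c\,\Psi\pmod{t^{c+1}} .
\]
Divide each of the last $r$ rows by $t^c$ and set $t=0$. This shows that the coefficient of $t^{cr}$ in the determinant is
\[
\varepsilon^r\det P\,\det\Psi_{22}=\varepsilon^r(x_0+y_0\vartheta)^r\det P\,\det\omega .
\]
Since $x_0+y_0\vartheta$ has order at most two, this coefficient has order at most
\[
3m_0+m_0a+3(2^{m_0}-1)<n .
\]
It is therefore non-zero, which contradicts \eqref{arc}.
\end{proof}

\subsection{The proof of Theorem \ref{thm coprime}}

By Lemma \ref{lem GM}, there is a set $S_0$ of two auxiliary places with $\dim H(S_0)\ge2$. Fix $0\neq\psi_0\in H(S_0)$ and apply Proposition \ref{prop key} to $\psi_0$ for each $M\in\cM$. Let $S_1$ be the union of $S_0$ and the resulting sets.

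The linear form that cuts out $H(S_1)_k$ in $H^+(S_1)_k$ vanishes at $\psi_0$, so it is not a common factor for any $(M,S_1)$. Hence no $Z_M$ contains $H(S_1)_k$. We can thus choose a two-dimensional subspace $\Pi$ of $H(S_1)_k$ that is contained in no $Z_M$. Each intersection $\Pi\cap Z_M$ contains fewer than $n_*$ lines, since it lies in the zero set of a non-zero binary form of degree less than $n_*$.

For each $M$, apply Proposition \ref{prop key} to a generator of each of these lines. Let $S$ be the union of $S_1$ and all the resulting sets. Then $\#S\le s_0$.

Suppose that $f$ is a common factor for $(M,S)$. It divides a non-zero homogeneous polynomial, so it is homogeneous. It therefore vanishes on some line in $\Pi$. This line lies in $Z_M$, which contradicts the choice of $S$. \qed

\subsection{The choice of a character}

\begin{corollary}\label{cor psi}
For $S$ as in Theorem \ref{thm coprime}, there is a non-zero $\psi\in H(S)$ such that $\psi+j\kappa\notin Z_M$ for all $j\in\FF_\ell$ and all $M\in\cM$.
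\end{corollary}

\begin{proof}
Fix $M$, and let $f_1$ be a non-zero polynomial among the $D_{M,i}$ with $i<n_*$. As there is no common factor and $k$ is infinite, some linear combination $f_2$ of these $D_{M,i}$ is coprime to $f_1$.

The ideal $(f_1,f_2)$ contains a non-zero polynomial $f_M$ of degree at most $2n_*^2$ that does not involve the $\kappa$-coordinate. Indeed, we can take the resultant with respect to that coordinate, unless $f_1$ or $f_2$ already has this property. If $f_M(\psi)\ne0$, then the line $\psi+k\kappa$ does not meet $Z_M$.

Multiply $\prod_Mf_M$ by a non-zero linear form on $H(S)$. By Definition \ref{def adm}(a), the product has degree less than $\ell$. It therefore does not vanish at every point of the $\FF_\ell$-space $H(S)$.
\end{proof}

\section{Non-vanishing and Mordell--Weil groups}\label{sec proof}

\subsection{Zeros at roots of unity}

Fix an embedding $\overline\QQ\hookrightarrow\overline\QQ_\ell$ and a primitive $\ell$-th root of unity $\zeta$. Take $S$ and $\psi$ as in Corollary \ref{cor psi}, and set $V:=U\setminus S$ and $\chi:=\zeta^\psi$. This character has order $\ell$, is split at $\Sigma$, and is ramified at some place of $S$.

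\begin{proposition}\label{prop roots}
The polynomial $\cL_V(\chi,u)$ does not vanish at any root of unity.
\end{proposition}

\begin{proof}
Suppose that it vanishes at a root of unity $u_0$ of order $e\ell^a$, with $\ell\nmid e$. We first bound this order. Since $\chi$ has trivial reduction, comparison of Euler products gives
\begin{equation}\label{congruence}
\cL_V(\chi,u)\,Q_2(u)=Q_1(u)\prod_{v\in S}P_v(u^{\deg v})\quad\text{in }k[u].
\end{equation}
Every conjugate of $u_0$ over $\QQ(\zeta)$ is a zero of $\cL_V(\chi,u)$. Hence every primitive $e$-th root of unity $\xi\in k$ is a zero of \eqref{congruence}, with multiplicity at least $\ell$ if $a\ge2$.

Let $\alpha$ be an eigenvalue of $F_v$ on $A[\ell]$ for some $v\in S$, and let $e'$ be its multiplicative order. The number of $\xi$ with $\xi^{\deg v}=\alpha^{-1}$ is either zero or $\varphi(e)/\varphi(e')$, and $\varphi(e')>c_0$. There are at most $2gs_0=c_0/2$ pairs $(v,\alpha)$. So more than half of the $\xi$ are not zeros of the product over $S$.

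These $\xi$ are then zeros of $Q_1$, with their full multiplicity. The reduction of $Q_1$ is non-zero and has degree at most $b<\ell$. It follows that $\varphi(e)\le2b$ and $a\le1$. Thus
\[
u_0=\xi_0\zeta^j\quad\text{with }\xi_0\in\mu_{e_0}\text{ and }j\in\FF_\ell .
\]

Let $\mathcal O:=\ZZ_\ell[\mu_{e_0\ell}]$, and let $T$ be the twist of $T_\ell A\otimes\mathcal O$ by $\chi\cdot u_0^{\deg}$. By \eqref{trace}, the Frobenius $F$ has the eigenvalue $1$ on $H^1_c(\overline V,T)\otimes\QQ$, and so $H^1_c(V,T)\otimes\QQ\ne0$. The residual representation of $T$ is, over $k$, a direct sum of at most $2g$ members $M_1,\dots,M_h$ of $\cM$. By Lemma \ref{lem complex}(iii) for these modules, the perfect complex $\rgamma_c(V,T)$ is represented by a square matrix over $\mathcal O$. Its determinant must be zero.

There is a ring homomorphism $\mathcal O\to k[\varepsilon]/(\varepsilon^{\ell-1})$ that sends $\zeta$ to $\exp(\varepsilon)$ and sends each element of $\mu_{e_0}$ to its reduction. Under this map $T$ becomes
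\[
\bigoplus_{i=1}^hM_i\otimes\exp\bigl(\varepsilon(\psi+j\kappa)\bigr).
\]
We conclude that $\prod_iD_{M_i}(\varepsilon(\psi+j\kappa))=0$ in $k[\varepsilon]/(\varepsilon^{\ell-1})$. However, each factor has order less than $n_*$ by Corollary \ref{cor psi}, and $2gn_*<\ell-1$. This is a contradiction.
\end{proof}

\subsection{The proof of Theorem \ref{thm main}}

\subsubsection{}
We shall use the following standard consequence of Kummer theory. It does not require Hypothesis \ref{hyp}.

\begin{lemma}\label{lem rank}
Let $B$ be an abelian variety over $K$. Let $L/K$ be cyclic of prime degree $\ell\ne p$ and ramified at a place where $B$ has good reduction. If \eqref{nonvanishing} holds for $B$ and every non-trivial character of $\Gal(L/K)$, then $B(L\Fbar)\otimes\QQ=B(K\Fbar)\otimes\QQ$.
\end{lemma}

\begin{proof}
Let $V\subset C$ be a non-empty affine open set over which $B$ has good reduction and $L$ is unramified, and let $V'$ be its normalization in $L$. For $n\ge1$ the group $B(L\FF_{q^n})$ is finitely generated. Kummer theory gives equivariant injections
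\[
B(L\FF_{q^n})\otimes\QQ_\ell\hookrightarrow H^1(V'_{\FF_{q^n}},V_\ell B)\hookrightarrow H^1(\overline{V'},V_\ell B)^{F^n=1}.
\]
The second map is injective because $H^0(\overline{V'},V_\ell B)$ has weight $-1$.

The non-trivial isotypic components of $H^1(\overline{V'},V_\ell B)$ are dual to the spaces $H^1_c(\overline V,V_\ell B\otimes\chi)$ with $\chi\ne1$. By \eqref{trace}, no eigenvalue of $F$ on these spaces is a root of unity. So $\Gal(L/K)$ acts trivially on $B(L\FF_{q^n})\otimes\QQ$.
\end{proof}

\subsubsection{}
Take $\ell$ and $\sigma$ as in Proposition \ref{prop adm}, and enlarge $\Sigma$ so that it contains $C\setminus U$. Let $L$ be the field cut out by the character $\chi$ of Proposition \ref{prop roots}. The polynomials $\cL_V(\chi^i,u)$ with $\ell\nmid i$ are Galois conjugate, so claim (i) holds. Claim (ii) follows from Lemma \ref{lem rank}. Claim (iv) holds because every auxiliary place has degree congruent to $-o\deg v_0$ modulo $2p$.

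For claim (iii), the Lang--N\'eron theorem shows that $A(K\Fbar)$ is finitely generated. After discarding finitely many primes, we may assume that $A(K\Fbar)[\ell]=0$ and that $\ell\nmid\#{\rm GL}_g(\FF_p)$. Let $\gamma$ generate $\Gal(L\Fbar/K\Fbar)$. It fixes the $p$-primary torsion of $A(L\Fbar)$, by the second assumption. It fixes the prime-to-$p$ torsion, because it lies in an inertia group at a place of good reduction.

For $P\in A(L\Fbar)$, the point $\gamma P-P$ is torsion by (ii), and so it is fixed by $\gamma$. Therefore $\ell(\gamma P-P)=\sum_{i=0}^{\ell-1}\gamma^i(\gamma P-P)=0$. The first assumption now gives $\gamma P=P$.

Finally, admissibility does not depend on $\Sigma$. We can add to $\Sigma$ the places that ramify in the fields already found and repeat the construction. This gives infinitely many fields $L$, with pairwise disjoint sets of ramified places. \qed

\subsubsection{Proof of Corollary \ref{cor elliptic}}
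By Igusa's theorem \cite{igusa}, the group $G_{K\Fbar}$ acts on $E[\ell]$ through the whole of ${\rm SL}_2(\FF_\ell)$ for all large $\ell$. This group is perfect. So there is an element $\sigma$ of the commutator subgroup of $G_{K\Fbar}$ whose eigenvalues on $E[\ell]$ have order $\ell-1$. Such an element fixes all $\ell$-th roots of elements of $K^\times$. Every sufficiently large prime is therefore admissible, and the above proof of (i), (ii) and (iii) applies. \qed

\section{Cyclic covers of surfaces}

In this section $K=\FF_q(t)$, and $X$ is as in Theorem \ref{thm surface}.

\subsection{Supersingular factors of cyclic covers of the line}

The next lemma is the reason that no hypothesis is needed when $q$ is not a square.

\begin{lemma}\label{lem ss}
Suppose that $q$ is not a square. Let $\chi$ be a ramified character of $G_K$ of odd prime order $\ell\ne p$, all of whose ramified places have degree prime to $2p$. Then no inverse root of the polynomial $L(\chi,u)$ is the product of $\sqrt q$ and a root of unity.
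\end{lemma}

\begin{proof}
Let $d$ be the product of the degrees of the ramified places. Then $q^d\equiv1\pmod\ell$, and
\[
(1-u)(1-qu)\,L(\chi,u)=\prod_{v\text{ ramified}}(1-u^{\deg v})\quad\text{in }k[u].
\]
Every inverse root $\alpha$ is an $\ell$-adic unit, and so satisfies $\alpha^d=1$ in $k$.

Suppose that $\alpha=\nu\sqrt q$, with $\nu$ a root of unity. Then $\nu^{2d}$ reduces to $1$, so $\nu\in\QQ(\mu_{d\ell^a})$ for some $a\ge1$. This field is unramified at $p$, and so it does not contain $\sqrt q$. It does contain the coefficients of $L(\chi,u)$. Hence $-\alpha$ is also an inverse root. But $d$ is odd, so $(-\alpha)^d=-1$ in $k$, which is a contradiction.
\end{proof}

\subsection{Review of Lefschetz pencils}

By a theorem of Nguyen (\cite{nguyen}, see also \cite{poonen}), a smooth projective variety over $\FF_q$ has a Lefschetz pencil of hypersurface sections that is defined over $\FF_q$. We apply this to $X$, after a Veronese embedding of large degree. Blowing up the base locus gives a fibration
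\[
\pi:X'\to\PP^1
\]
whose fibres have genus greater than the dimension of the Picard variety $P$ of $X$. Each singular geometric fibre has one node and no other singularity. Over $\Fbar$, the exceptional curves are sections.

Let $J/K$ be the Jacobian of the generic fibre. We use the following facts, which hold in every characteristic because the fibres have odd dimension (see \cite[Exp.~XVIII]{sga7}, \cite[\S 5]{weil1} and \cite[\S\S 4.3--4.4]{weil2}). For every prime $\ell'\neq p$ one has
\[
V_{\ell'}J=V_{\ell'}P\oplus\mathcal E,
\]
where $\mathcal E$ is spanned by the vanishing cycles. These cycles are conjugate up to sign, and the geometric monodromy group is open in ${\rm Sp}(\mathcal E)$.

As $\mathcal E\neq0$, no vanishing cycle is zero. Hence no node is separating, and every geometric fibre of $\pi$ is integral.

Let $A_0$ be the largest supersingular abelian subvariety of $P$, and write $J$, up to isogeny, as $A_{0,K}\times A$. If $q$ is a square, then $A_0=0$ by assumption.

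\begin{lemma}\label{lem pencil}
The abelian variety $A$ satisfies Hypothesis \ref{hyp} at a place $v_0$ of degree prime to $2p$.
\end{lemma}

\begin{proof}
The variety $P/A_0$ has no supersingular factor, so we need only consider the eigenvalues on $\mathcal E$. Choose $n\geq 1$ divisible by the order of every root of unity of degree at most $2\dim J$ over $\QQ$. Let $\chi_{\rm cyc}$ be the $\ell'$-adic cyclotomic character. Consider the set of $\rho\in G_K$ such that
\[
\deg\rho\equiv1\pmod{2p}\quad\text{and}\quad\det\bigl(\rho^{2n}-\chi_{\rm cyc}(\rho)^n\mid\mathcal E\bigr)\ne0 .
\]
It is open and stable under conjugation. It is non-empty, because the elements of degree one have Zariski dense image in a coset of ${\rm Sp}(\mathcal E)$ in ${\rm GSp}(\mathcal E)$. By the Chebotarev density theorem, it contains $F_{v_0}$ for some place $v_0$ at which $\pi$ is smooth. This place has the required property.
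\end{proof}

\subsection{The proof of Theorem \ref{thm surface}}

We apply Theorem \ref{thm main} to $A$ and $v_0$, with $\Sigma$ containing the places at which $\pi$ is not smooth. Let $L/K$ be one of the resulting extensions, and let $C'\to\PP^1$ be the corresponding cover.

If $A_0\ne0$, then $q$ is not a square. The Frobenius eigenvalues of $A_0$ are products of $\sqrt q$ and roots of unity. So Theorem \ref{thm main}(iv) and Lemma \ref{lem ss} show that \eqref{nonvanishing} holds for $A_{0,K}$. In all cases, therefore, \eqref{nonvanishing} holds for $J$, and Lemma \ref{lem rank} gives
\begin{equation}\label{jacobian}
J(L\Fbar)\otimes\QQ=J(K\Fbar)\otimes\QQ .
\end{equation}

Set $Y':=X'\times_{\PP^1}C'$. This surface is smooth, because $\pi$ and $C'\to\PP^1$ have no common critical value. It is geometrically connected, and its geometric fibres over $C'$ are integral. Let $Y$ be the normalization of $X$ in $\FF_q(Y')$. Its branch curve is the union of the members of the pencil above the ramified places of $L$. The degree of this curve is unbounded as $L$ varies.

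Since the fibres are integral and there is a section over $\Fbar$, restriction to the generic fibre gives an exact sequence
\[
\Pic(\overline{C'})\to\Pic(\overline{Y'})\to\ZZ\oplus J(L\Fbar)\to0 .
\]
There is a compatible sequence for $X'$. The group $\Pic^0(\overline{C'})$ is torsion, as we are over $\Fbar$. So \eqref{jacobian} implies that
\[
\Pic(\overline{X'})\otimes\QQ\to\Pic(\overline{Y'})\otimes\QQ
\]
is surjective. It is injective because $Y'\to X'$ is finite and flat. The groups $\Pic^0$ of both surfaces are also torsion, and this proves (ii).

The morphism $\overline{Y'}\to\overline Y$ contracts exactly the inverse images of the exceptional curves of $\overline{X'}$. Each of these is isomorphic to $\overline{C'}$, and so is integral. Dividing both sides of the last isomorphism by the classes of these curves proves (i).

Finally, consider the Leray spectral sequence for $\overline{Y'}\to\overline{C'}$. The two outer terms that contribute to $H^2(\overline{Y'},\QQ_\ell(1))$ are one-dimensional, with trivial action of $\Gal(L/K)$. Each non-trivial isotypic component of $H^2(\overline{Y'},\overline\QQ_\ell(1))$ is therefore a subquotient of $H^1_c(\overline V,V_\ell J\otimes\chi)$, for some $\chi\neq1$ and a sufficiently small open set $V\subset\PP^1$.

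By \eqref{nonvanishing} for $J$, no eigenvalue of $F$ on these components is a root of unity. Over every finite extension of $\FF_q$, the surfaces $Y'$ and $X'$ thus have the same Tate classes, as well as the same rational divisor classes. The Tate Conjecture is unaffected by blowing up points, so this proves (iii). \qed

\end{document}
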